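\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\Make}{\mathsf{Make}}
\newcommand{\JoinOp}{\mathsf{Join}}
\newcommand{\SplitOp}{\mathsf{Split}}
\newcommand{\Extract}{\mathsf{Extract}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Settle}{\mathsf{Settle}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\lev}{\operatorname{lev}}

\title{Purely Functional Lists with Constant-Time Joins\\
       and Logarithmic Splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

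\begin{abstract}
We study lists that can be searched, joined and split, with every earlier
version remaining available.  We give a purely functional, linear-space
representation in which a join takes $O(1)$ worst-case time, while a split,
search, insertion or deletion takes $O(\log n)$ worst-case time on a list of
current length $n$.  Kaplan and Tarjan (1996) supported these operations with
joins in $O(\log\log n)$ time.  Brodal, Makris and Tsichlas (2006) made joins
constant but left logarithmic splitting open.  Our result settles that problem.

The construction adapts the root clusters that Li and Hong introduced for
union-find with deletions.  Trees of equal level are collected side by side and
are carried to the next level only when there are many of them.  We let the base
of the carry grow with the level, so that a split can afford a few balanced-tree
operations at each level.  One local procedure of that cost both completes the
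work that joins postpone and repairs the imbalance that splits uncover.
\end{abstract}

\section{Introduction}

A catenable sorted list is a sequence that can be searched, updated, joined to
another sequence, and split in two.  Balanced trees perform each operation in
$O(\log n)$ worst-case time.  Path copying makes them purely functional, so that
all versions coexist and may be combined freely.  If old versions are discarded,
the cost of a join can be amortized to $O(1)$.  That argument does not bound a
single operation, and it fails when an expensive join can be repeated on an old
version.

Kaplan and Tarjan obtained purely functional constant-time catenation for
deques, which are accessed only at their ends~\cite{KT99}.  For lists with
logarithmic search and split they reduced the join time to $O(\log\log n)$, and
asked whether it could be made constant~\cite{KT96}.  Brodal, Makris and
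Tsichlas achieved constant-time joins with logarithmic search, insertion and
deletion, and left open whether a logarithmic split could be
added~\cite{BMT06}.  Recent persistent sequence structures still use at least
logarithmic worst-case time for a join~\cite{CP26,KAI26}.  The usual balance
conditions cannot give a constant bound: Ganardi exhibited strings that can be
built with $O(m)$ joins but whose AVL or weight-balanced trees have
$\Omega(m^2)$ nodes, even when equal subtrees are shared~\cite{Gan21}.

\begin{table}[t]
  \centering
  \caption{Worst-case bounds for purely functional lists of length $n$.}
  \begin{tabular}{@{}lccc@{}}
    \toprule
    Result & $\JoinOp$ & $\SplitOp$ & Search, insert, delete \\
    \midrule
    Balanced trees & $O(\log n)$ & $O(\log n)$ & $O(\log n)$ \\
    Kaplan--Tarjan~\cite{KT96} & $O(\log\log n)$ & $O(\log n)$ & $O(\log n)$ \\
    Brodal--Makris--Tsichlas~\cite{BMT06} & $O(1)$ & -- & $O(\log n)$ \\
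    This paper & $O(1)$ & $O(\log n)$ & $O(\log n)$ \\
    \bottomrule
  \end{tabular}
\end{table}

\paragraph{Our approach.}
A constant-time join has to leave the seam between its operands unbalanced.
This does no harm while the seam is small compared with its surroundings.  A
split, however, can remove the surroundings.  Its output must be efficient in
terms of its own length, and the defects must not accumulate when joins and
splits alternate.

We start from the virtual root clusters of Li and Hong~\cite{LH26}.  They keep
fewer than $k$ trees of one level side by side and perform a carry when $k$ have
been collected.  A set of lower level is absorbed without changing the level of
the receiver.  Level $r$ then certifies mass $k^r$, independently of how local
repairs are done.  We use an ordered version of this scheme with base
$k_j=\Theta(j+2)$ at level $j$.  The certificate becomes
$\sum_{j<r}\log k_j\le\log n$, so a split may spend $O(\log k_j)$ time at level
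$j$.  We arrange that the unfinished work at a level-$j$ seam is described by
$k_j^{O(1)}$ items, so this time suffices to search and cut its description.

\paragraph{Contributions.}
The proof has three main parts.
\begin{enumerate}[leftmargin=2em]
  \item We define an ordered root-cluster representation in which a single
  number, the \emph{load}, controls the absorbed lists that await processing.
  \item We show how to reduce the load at level $j$ by $\Theta(\log k_j)$ in
  $O(\log k_j)$ time.  Running this procedure in the background gives
  constant-time joins.
  \item We use the same procedure to rewrite a seam as trees and seams of the
  next lower level, all of the same form.  This gives logarithmic splits.
\end{enumerate}

Several other ingredients are borrowed.  Storing the boundary of a list in a
search tree of its own follows Kaplan and Tarjan~\cite{KT96}, and we control its
carries with the regular counters of Clancy and Knuth~\cite{CK77}.
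Lemma~\ref{lem:cluster} is a variant of the result of~\cite{BMT06}.

All our logarithmic bounds refer to the length of the list.  We do not claim
the finger bounds of~\cite{KT96}, which refer to the distance from the nearer
end.

\section{Model and Main Result}

Each element has a value in a fixed monoid.  The operations are as follows.
None of them alters its arguments.
\begin{description}[leftmargin=8em,style=nextline]
  \item[$\Make(x)$] Return the one-element list $x$.
  \item[$\JoinOp(X,Y)$] Return $X$ followed by $Y$.  The arguments may be equal
  or share parts.
  \item[$\Extract(X,p,q)$] Return the sublist at positions $p,\ldots,q$.
  \item[$\SplitOp(X,p)$] Return the first $p$ elements and the remaining
  elements as two lists.
  \item[$\Search(X,\varphi)$] Return the first position, and its element, at
  which the product of the prefix satisfies $\varphi$.  The predicate must be
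  false on the empty prefix, true on $X$, and change only once.
\end{description}
This form of search, taken from Hinze and Paterson~\cite{HP06}, includes access
by position and search by key in a sorted list.  The empty list is a special
value, and we omit the trivial cases involving it.

Computation is strict and purely functional.  Records have constant size and
are never modified, and there is no memoization.  Standard arithmetic on
$O(\log n)$-bit integers, monoid multiplication and evaluation of $\varphi$ take
constant time.  Logarithms are binary, and $O(\log n)$ means $O(\log(n+1))$.

\begin{theorem}[Main theorem]
\label{thm:main}
There is a deterministic, purely functional representation of lists in which
$\Make$ and $\JoinOp$ take $O(1)$ worst-case time, and $\Extract$, $\SplitOp$,
$\Search$, insertion and deletion take $O(\log n)$ worst-case time on a list of
length $n$.  Such a list occupies $O(n)$ records, and the product of its values
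is available in $O(1)$ time.
\end{theorem}

Every record that represents a sequence caches its length and product, computed
from those of its components.  We also use two standard tools.  First, a
functional AVL tree with $m$ items at its leaves supports concatenation, cutting,
and descent guided by cached information in $O(\log m)$ time~\cite{BFS16}.  It
can be converted to or from a linked list in $O(m)$ time.  Second, a functional
computation can be run a few steps at a time, as in~\cite{HM81}.  We call such a
computation a \emph{job}.  Its state, including its control stack, is an
immutable value, so different versions can advance the same job independently.

\section{A Module for Short Sequences}

The trees of one level must be collected in constant time and later cut apart.
This section provides the necessary containers.  They hold opaque
\emph{objects}.

\subsection{Clusters}

\begin{lemma}[Clusters]
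\label{lem:cluster}
There is a representation of nonempty sequences, called \emph{clusters}, with
constant-time creation of singletons and constant-time concatenation.  A
cluster of $m$ objects provides a full binary tree of height $O(\log m)$ whose
leaves are its objects in order.
\end{lemma}

\begin{proof}
We link by size, as in~\cite{BMT06}.  A cluster of $m$ objects has rank
$\lfloor\log m\rfloor$.  A cluster of rank $r>0$ consists of a left accumulator,
two central clusters of smaller rank, and a right accumulator.  An accumulator
holds a sequence of clusters of rank below $r$.

If a concatenation has larger rank than both operands, they become the central
clusters of the result, whose accumulators are empty.  Otherwise their ranks
differ, and the smaller operand is appended to the facing accumulator of the
larger.  A member of rank $r-g$ has \emph{drop} $g\ge1$.  The central clusters
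hold at least $2^r$ objects, so the drops in an accumulator satisfy
$\sum2^{-g}<1$.  It suffices to append in constant time while keeping every
member at depth $O(g)$, because the drops along a path sum to at most $r$.

We describe a right accumulator.  It is a binary trie followed by a
\emph{pending comb}, where a comb is a linked list with its newest member
nearest the root.  The leaves of the trie are earlier combs.  A job with
\emph{parameter} $d$ inserts a comb whose least drop is $d$ as a new last leaf
at depth $d+1$.  As in Gilbert--Moore coding~\cite{GM59}, identify trie positions
with dyadic subintervals of $[0,1)$.  The new leaf takes the first interval of
length $2^{-d-1}$ to the right of all used intervals.  This advances the used
part by less than $2^{-d}$.  Each inserted comb has its own member of drop $d$,
so there is always room.  The position is found within the first $d+1$ nodes of
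the rightmost path, and insertion takes $O(d)$ time.  We run the job at a
constant speed that completes it within $d$ advances.

To append a member $y$ of drop $g$, add it to the pending comb.
\begin{itemize}[leftmargin=2em]
  \item If a job with parameter $d\le2g$ is running, also add $y$ to a comb of
  late arrivals, and advance the job.  If it finishes, install its trie and make
  the late arrivals the pending comb.
  \item Otherwise abandon any running job, and start a job on the whole pending
  comb with no late arrivals.
\end{itemize}
A job that survives the arrival of $y$ lasts for at most $2g$ further appends.
Every job started while $y$ is pending has parameter $d\le g$, accounts for at
most $d+1\le2d$ appends, and moves $y$ into the trie if it finishes.  An
abandoned job is replaced by one with less than half its parameter.  Hence at
most $6g$ members follow $y$ in its comb.  That comb is pending or has trie depth
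at most $g+1$.

Finally, each record of a cluster, trie or comb carries a full binary tree of
its contents, formed in constant time from the trees of its nonempty components.
\end{proof}

\subsection{Cutting clusters}

A \emph{store of capacity $M$} holds at most $M$ objects.  It is either a
cluster or an AVL tree of \emph{fragments}.  A fragment is a subtree of the
binary tree of some cluster with at most $M$ objects.

\begin{lemma}[Stores]
\label{lem:store}
Stores of capacity $M$ support descent, cutting, and concatenation within the
capacity in $O(\log M)$ time.  Concatenating two clusters takes $O(1)$ time and
gives a cluster.
\end{lemma}

\begin{proof}
Two clusters are concatenated by Lemma~\ref{lem:cluster}.  In all other
operations a cluster is treated as one fragment.  Both the AVL tree and the
fragments have height $O(\log M)$, which gives descent and concatenation.  To
cut inside a fragment, break it along one path into $O(\log M)$ subtrees.  Build
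AVL trees on those to either side of the cut, and attach them to the two parts
of the old AVL tree.  The new fragments are again subtrees of cluster trees.
\end{proof}

\section{Ordered Root Clusters}

For each \emph{level} $j\ge0$, put
\[
  k_j=10(j+2),\qquad K_j=k_j^2,\qquad b_j=\lceil\log(j+2)\rceil,\qquad
  \Lambda_j=3\sum_{i=1}^{j}b_i.
\]
These numbers accompany a level and are updated in constant time when it
changes by one.  Note that $\log K_j=O(b_j)$ and $\log(\Lambda_{j+1})=O(b_j)$.

A list of level $r$ has the shape
\[
  \text{left side}\quad
  \underbrace{T_1\,G_1\,T_2\cdots G_{m-1}\,T_m}_{\text{root cluster}}\quad
  \underbrace{\overbrace{(G\rho)(G'\rho')\cdots}^{\text{chain}}\;
  \overbrace{y_1y_2\cdots}^{\text{queue}}}_{\text{right side}}.
\]
The $T_a$ are trees of level $r$, and the \emph{gaps} $G_a$ are the seams between
them.  The chain holds rows of trees of decreasing levels.  The queue holds
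absorbed lists that have not been processed.  In the definitions below, every
tuple represents the concatenation of its components in the order written.
Left chains, queues and sides are mirror images of right ones.

\paragraph{Chains.}
A right \emph{chain} is a sequence of \emph{entries} of strictly decreasing
levels.  An entry $(G,\rho)$ of level $i$ is an $i$-gap followed by an $i$-row,
in the sense of Definition~\ref{def:objects}.  Let $n_i$ be the number of trees
in that row, or zero if the entry is absent.  Level $i$ is \emph{full} if
$n_i=k_i$ and \emph{low} if $n_i\le k_i-2$.  A chain is \emph{regular} if
$n_i\le k_i$ for all $i$ and there is a low level between any two full levels.
It is \emph{$c$-regular} if it has no entry above level $c$ and its entries below
$c$ form a regular chain.  We write $\Gamma_{\ge i}$ and $\Gamma_{<i}$ for the
two parts of a chain $\Gamma$ cut at level $i$.  Both inherit regularity and
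$c$-regularity.

\paragraph{Queues.}
A right \emph{queue} $Q=y_1\cdots y_m$ is a sequence of $|Q|=m$ lists, called
\emph{guests}.  The \emph{pressure} of $y_a$ is $(m-a)+\Lambda_{\lev(y_a)}$,
where $\lev(y_a)$ is its level.  The load of $Q$ is its largest pressure, or
$-\infty$ if $Q$ is empty.  Thus
\begin{equation}
  \load(QQ')=\max\{\load(Q)+|Q'|,\ \load(Q')\}.
  \label{eq:load}
\end{equation}
If $\load(Q)<\Lambda_j$, then $Q$ has at most $\Lambda_j$ guests, all of level
below $j$.

\begin{definition}[Objects of level $j$]
\label{def:objects}
The following notions are defined by induction on $j$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
  \item A \emph{$0$-tree} is an element.  For $j>0$, a \emph{$j$-tree} is a
  record holding a $(j-1)$-row with between $k_{j-1}$ and $K_{j-1}$ trees.
  Creating this record is called \emph{sealing} the row.
  \item A right \emph{$j$-side} is a pair $(\Gamma,Q)$, where $\Gamma$ is a
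  regular chain with levels below $j$ and $Q$ is a queue with
  $\load(Q)<\Lambda_j$.
  \item A \emph{$j$-pile} is empty or is a tuple $(P,L,\rho,R,P')$ in which, for
  some $i<j$, $P$ and $P'$ are $i$-piles, $L$ and $R$ are left and right
  $i$-sides, and $\rho$ is a small $i$-row.
  \item A \emph{$j$-gap} is a triple $(R,P,L)$ consisting of a right $j$-side, a
  $j$-pile and a left $j$-side.
  \item A \emph{$j$-row} is an alternating sequence of $j$-trees and $j$-gaps
  that begins and ends with a tree.  It is \emph{small} if it has fewer than
  $k_j$ trees.
  \item A \emph{$j$-list} is a triple $(L,\rho,R)$.  Its \emph{root cluster}
  $\rho$ is a small $j$-row stored as a cluster, and $L$ and $R$ are left and
  right $j$-sides whose queues have load below $\Lambda_j-b_j$.
\end{enumerate}
\end{definition}

Sides, piles and gaps may be empty, and at level zero they always are.  A
$j$-side, $j$-pile or $j$-gap is also valid at every higher level.

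Alternating sequences of level $j$ are kept in stores of capacity $11K_j$.  They
will never have more than $5K_j+12$ trees, so this suffices.  A single tree or
gap enters a store as a singleton cluster.  A chain is an AVL tree of entries
whose nodes cache their level range and whether they contain a full level.  The
queue of a $j$-side is an AVL tree of guests followed by a \emph{buffer}, a
linked list of at most $2b_j$ guests.  Its AVL nodes cache the number of guests,
their largest level and, using \eqref{eq:load}, their load.

Lists returned to the user also carry scheduling information.  It is dropped
when a list becomes a guest or one of its sides enters a gap.

\begin{invariant}[Root-cluster schedule]
\label{inv:main}
Every nonempty list returned by an operation is an $r$-list for some $r$.  If
$r>0$, each of its sides satisfies the following conditions.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
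  \item The AVL part of the queue, taken alone, has load below $\Lambda_{r-1}$.
  \item The buffer consists of at most $b_r$ \emph{old} guests followed by at
  most $b_r$ \emph{fresh} guests, all of level below $r$.  The fresh guests are
  also kept in a linked list of their own.
  \item Either there are no fresh guests and no job, or one job is working on
  the side without its fresh guests and has been advanced once per fresh guest.
\end{enumerate}
\end{invariant}

\section{Local Repair}

We describe the repair of right sides.  Each procedure preserves the represented
sequence.  It has a \emph{ceiling} $c$, at which level it never seals a row.

\subsection{Splicing chains}

To \emph{carry} the level-$i$ entry $(G,\rho)$ of a chain, remove it and seal
$\rho$ into a tree $T$.  If there is an entry $(G',\rho')$ of level $i+1$,
replace it by $(G',\rho'GT)$.  Otherwise insert $(G,T)$ at level $i+1$.

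\begin{lemma}[Splicing]
\label{lem:splice}
Let $\ell\le c$, let $U$ be a $c$-regular chain with no entry below $\ell$, and
let $V$ be an $\ell$-regular chain.  If $\ell<c$, assume that the level-$\ell$
row of $V$ is small or absent.  With $O(1)$ AVL and store operations, $U$
followed by $V$ can be turned into a $c$-regular chain.  At most one new
$c$-tree is created.
\end{lemma}

\begin{proof}
Concatenate the chains.  If both have entries of level $\ell$, say $(G,\rho)$
and $(G',\rho')$, merge them into $(G,\rho G'\rho')$.  If $\ell=c$, we are done.

Otherwise carry the lowest full level $i$ with $\ell<i<c$, if there is one.
Level $i$ becomes low.  If $i+1<c$, then level $i+1$ was not full, so it does not
overflow.  If it becomes full, then it was not low, and the low level that
separated $i$ from the next full level lies above $i+1$.  Whether or not a carry
occurred, the levels in $(\ell,c)$ are now regular, and
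\begin{equation}
  \text{every full level $i'\in(\ell,c)$ has a low level in $(\ell,i')$.}
  \label{eq:low}
\end{equation}

If $n_\ell<k_\ell$, then \eqref{eq:low} separates the full levels above $\ell$
from those below it.  If not, then $k_\ell\le n_\ell<2k_\ell$, and we carry level
$\ell$.  It becomes low and provides the separation.  If $\ell+1<c$, then level
$\ell+1$ was not full, by \eqref{eq:low}.  If it becomes full, then it was not
low, so the low levels given by \eqref{eq:low} lie above it.  The result is
therefore $c$-regular.  The two carries occur at different levels, so at most
one creates a $c$-tree.
\end{proof}

\subsection{Gathering guests}

A \emph{block} of level $i\le c$ is a tuple $(P,L,\rho,R)$ consisting of an
$i$-pile, a left $i$-side, an $i$-row stored as a cluster, and a right $i$-side.
The row must be small if $i<c$.  The next procedure is a version of the stack
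algorithm for Cartesian trees~\cite{GBT84}.

\begin{lemma}[Gathering]
\label{lem:gather}
Consider $m$ guests of level at most $j\le c$, the last of which, $x$, has level
$j$.  In $O(m)$ time they can be turned into blocks $(P_a,L_a,\rho_a,R_a)$,
$1\le a\le t$, of levels $c\ge\ell_1>\cdots>\ell_t\ge j$.  Every $R_a$ is a
$j$-side, and $R_t$ is the right side of $x$.  At most $m$ new $c$-trees are
created.
\end{lemma}

\begin{proof}
Keep a stack of blocks whose levels strictly decrease toward the top, and
process the guests from left to right.  For a guest $(L,\rho,R)$ of level $i$,
start with an empty pile $P$.  While the top block $(P',L',\rho',R')$ has level
below $i$, pop it and replace $P$ by $(P',L',\rho',R',P)$.  The popped levels
increase and are below $c$, so the result is an $i$-pile.  The current block is
$(P,L,\rho,R)$.

While the top block $(P',L',\rho',R')$ has the same level as the current block
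$(P,L,\rho,R)$, pop it and replace the current block by
\[
  \bigl(P',\ L',\ \rho'\,(R',P,L)\,\rho,\ R\bigr).
\]
If the new row is not small and its level is below $c$, seal it; the current
block then has one tree and the next higher level.  Sealing is allowed because
the row was formed from two small rows.  When the loop ends, push the current
block.

All rows here are clusters, so each pop costs $O(1)$, and there are only $m$
pushes.  Each guest causes at most one seal per level.  The right side of a block
is always the right side of a guest, hence a $j$-side.  The last block pushed
has level at least $j$ and ends with the right side of $x$.
\end{proof}

\subsection{Settling a side}

The procedure $\Settle(\Gamma,Q,c,\tau)$ receives a $c$-regular chain followed
by a queue whose guests have level at most $c$.  It brings the load below the
\emph{target} $\tau$.  A number $h\le c$, chosen in Lemma~\ref{lem:settle},
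stays fixed throughout the recursion.  Before a queue is passed to the
procedure, its buffer is moved into its AVL tree.
\begin{enumerate}[leftmargin=2em]
  \item If $\load(Q)<\tau$, return $(\Gamma,Q)$.
  \item Let $u$ be the last guest with pressure at least $\tau$.  Write
  $Q=Q_1Q_2$, where $Q_1$ ends with $u$, and put $\tau'=\tau-|Q_2|$.
  \item Let $j$ be the largest level in $Q_1$, let $x$ be the last guest of that
  level in $Q_1$, and let $B$ be the part of $Q_1$ after $x$.  Put
  \[
    \delta=\load(Q_1)-|B|-\Lambda_j\ge0.
  \]
  Write $Q_1=AWxB$, where $W$ consists of the $\delta$ guests just before $x$,
  or of all guests before $x$ if there are fewer.
  \item Gather $Wx$ into blocks as in Lemma~\ref{lem:gather}, and write
  $R_t=(\Gamma_x,Q_x)$.  Put $R_0=(\Gamma_{<\ell_1},A)$.  Let $V$ consist of the
  entries
  \[
    \bigl((R_{a-1},P_a,L_a),\ \rho_a\bigr),\qquad a=1,\ldots,t,
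  \]
  followed by $\Gamma_x$.  Splice $\Gamma_{\ge\ell_1}$ and $V$ at level
  $\ell_1$, obtaining $\Gamma'$.
  \item Put $c'=\max\{j,h\}$ and compute
  $(\Gamma'',Q'')=\Settle(\Gamma'_{<c'},\,Q_xB,\,c',\,\tau')$.
  \item Splice $\Gamma'_{\ge c'}$ and $\Gamma''$ at level $c'$.  Return this
  chain and the queue $Q''Q_2$.
\end{enumerate}
Step~4 moves $x$ and everything before it out of the queue.  The long prefix $A$
enters a gap without being examined, and $W$ is just long enough to make that
gap valid.  The queue of $x$ is inherited, and the recursion deals with it.

\begin{lemma}[Settling]
\label{lem:settle}
Let $(\Gamma,Q)$ be a $(c+1)$-side, put $s=3b_{c+1}$, and suppose that
$\load(Q)<\tau+s$.  With $h=\min\{c,s\}$, the call $\Settle(\Gamma,Q,c,\tau)$
takes $O(b_c)$ time.  It returns a $c$-regular chain and a queue with no buffer
and load below $\tau$.  The level-$c$ row of the chain, if present, has at most
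$K_c$ trees.  If the input is a $c$-side, this row is small and is a cluster.
\end{lemma}

\begin{proof}
Since $b_{c+1}\le c+2$, both $k_c$ and $k_s$ exceed $3s$.  Hence
\begin{equation}
  3s<k_h.
  \label{eq:h}
\end{equation}
Ceilings never increase and are always at least $h$.  The input of a recursive
call has no entry or guest at its ceiling, because all guests of $Q_xB$ have
level below $j$.  For the same reason, $j$ strictly decreases from call to call.

\emph{Progress.}
Define the \emph{excess} of a call as $e=\load(Q)-\tau+1$.  Initially $e\le s$.
A call is \emph{active}, meaning that it passes step~1, exactly when $e\ge1$.
In an active call the largest pressure occurs in $Q_1$, so
$\load(Q_1)=\tau'+e-1$.  The choice of $u$ gives
$\Lambda_j\ge\Lambda_{\lev(u)}\ge\tau'$.  Therefore
\begin{equation}
  \delta+|B|=\load(Q_1)-\Lambda_j\le e-1.
  \label{eq:window}
\end{equation}
Since $x$ is a $j$-list, $\load(Q_x)\le\Lambda_j-b_j-1$.  A guest of $B$ has
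pressure at most $|B|-1+\Lambda_{j-1}$ in $Q_xB$.  By \eqref{eq:load},
\begin{equation}
  \load(Q_xB)\le|B|+\Lambda_j-b_j-1=\load(Q_1)-\delta-b_j-1.
  \label{eq:inherit}
\end{equation}
Thus the excess $e'$ of the next call satisfies
\begin{equation}
  e'\le e-(\delta+1)-b_j.
  \label{eq:progress}
\end{equation}

\emph{The ceiling row.}
An active call, together with its descendants, creates at most $3e$ trees at its
ceiling.  Indeed, gathering creates at most $\delta+1$ and each splice at most
one.  The recursion creates none if its ceiling is lower, and otherwise at most
$3\max\{e',0\}$ by induction.  By \eqref{eq:window} and \eqref{eq:progress}, the
total is at most $\delta+3+3(e-\delta-1)\le3e$.

Suppose the input of a call has no entry or guest at its ceiling.  Then the
returned ceiling row contains only new trees, so it is small by \eqref{eq:h}.
It was assembled from singletons by concatenation alone, so it is a cluster.
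This applies to every recursive call, and to the initial call on a $c$-side.  In
general, the initial call may also take up to $k_c$ trees from $\Gamma$ and fewer
than $k_c$ from each of at most $\delta+1\le s$ guests.  Its ceiling row then has
at most $(s+2)k_c\le K_c$ trees.

\emph{Validity.}
If $A$ is nonempty, then $|W|=\delta$, and
\[
  \load(A)\le\load(Q_1)-\delta-1-|B|=\Lambda_j-1.
\]
Since $j\le\ell_1$, the pair $R_0$ is an $\ell_1$-side.  For $a\ge2$, the side
$R_{a-1}$ is a $j$-side and $j\le\ell_a$.  Every triple formed in step~4 is
therefore a gap of the required level.  The chain $V$ is $\ell_1$-regular,
because $\rho_2,\ldots,\rho_t$ are small and $\Gamma_x$ is regular with levels
below $j$.  The row $\rho_1$ is small unless it is at the ceiling.  So
Lemma~\ref{lem:splice} applies in step~4.  It applies in step~6 because
$\Gamma''$ is $c'$-regular by induction and its ceiling row is small or absent.
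Finally, $\load(Q'')<\tau'$ by induction and $\load(Q_2)<\tau$ by the choice of
$u$.  Hence $\load(Q''Q_2)<\tau$.

\emph{Time.}
The initial load is below $\Lambda_{c+1}$.  By \eqref{eq:h}, \eqref{eq:window}
and \eqref{eq:inherit}, a recursive call with ceiling $c'$ receives load below
$\Lambda_{c'}+k_{c'}$.  No call returns a larger load than it receives, and a
nonempty queue has at most $\load+1$ guests.  Thus every queue, chain and row
handled by a call with ceiling $d$ has $(d+2)^{O(1)}$ items.  Apart from its
recursion, such a call performs $O(1)$ AVL and store operations, empties one
buffer, and does $O(\delta+1)$ further work.  It costs $O(b_d+\delta)$, or
$O(b_d)$ if it is not active.

Apply \eqref{eq:progress} to all active calls but the last, and
\eqref{eq:window} to the last.  This gives
\[
  \sum_{\text{active calls}}(\delta+1+b_j)\le s+b_c.
\]
It remains to sum the terms $b_{c'}$, where $c'=\max\{j,h\}$.  If $j\ge\sqrt h$,
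then $b_{c'}=O(b_j)$.  At most $\sqrt h+1$ calls have $j<\sqrt h$, and they
contribute $O((\sqrt h+1)b_h)=O(s)$.  The total time is $O(s+b_c)=O(b_c)$.
\end{proof}

\subsection{Opening a gap}

To \emph{open} a $(j+1)$-tree is to replace it by its $j$-row.  The next lemma
defines the corresponding operation on gaps.  The new gaps again have just two
sides and one pile, which is why repeated splitting does not degrade the
representation.

\begin{lemma}[Opening]
\label{lem:open}
In $O(b_j)$ time, a $(j+1)$-gap can be rewritten as an alternating sequence of
$j$-gaps and at most $3K_j$ $j$-trees that begins and ends with a gap.
\end{lemma}

\begin{proof}
Let the gap be $(R,P,L)$.  Since $\Lambda_{j+1}=\Lambda_j+3b_{j+1}$, we may apply
Lemma~\ref{lem:settle} to $R$ with ceiling $j$ and target $\Lambda_j$.  This
rewrites $R$ as $[G\rho]\,R'$, where $R'$ is a $j$-side and the bracketed entry
of level $j$ may be absent.  Symmetrically, rewrite $L$ as $L'\,[\rho'G']$.

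If $P$ is a $j$-pile, return
\[
  [G\rho]\ (R',P,L')\ [\rho'G'].
\]
Otherwise $P=(P_1,L_1,\rho_1,R_1,P_2)$ with components of level $j$, and we
return
\[
  [G\rho]\ (R',P_1,L_1)\ \rho_1\ (R_1,P_2,L')\ [\rho'G'].
\]
Each displayed triple is a $j$-gap, and each row has at most $K_j$ trees.
\end{proof}

A row begins and ends with a tree.  Opening consecutive objects of an
alternating sequence therefore gives an alternating sequence one level lower.

\section{Operations}

\subsection{\texorpdfstring{$\Make$}{Make}}

Return the $0$-list with empty sides whose root cluster is the single element.

\subsection{\texorpdfstring{$\JoinOp$}{Join}}

Let $X=(L_X,\rho_X,R_X)$ and $Y=(L_Y,\rho_Y,R_Y)$.

\paragraph{Equal levels.}
Form the triple
\[
  \bigl(L_X,\ \rho_X\,(R_X,\varnothing,L_Y)\,\rho_Y,\ R_Y\bigr).
\]
The sides $L_X$ and $R_Y$ keep their jobs.

\paragraph{Different levels.}
By symmetry, assume that $X$ has the larger level $r$.  If $R_X$ has no job,
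start one and record $r_0=r$.  The job settles $R_X$ with ceiling $r_0$ and
target $\Lambda_{r_0-1}$, and prepares the resulting chain both with and without
its entry of level $r_0$.

Append $Y$ to the buffer of $R_X$ as a fresh guest.  Then advance the job by a
constant number of steps, chosen so that it finishes within $b_{r_0}$ advances.
If it finishes, install its chain and queue, and let the fresh guests, now
declared old, form the buffer.  If $r_0$ is still the level of the list and the
new chain has an entry $(G,\rho)$ of that level, remove this entry and append
$G\rho$ to the root cluster.

\paragraph{Carry.}
In either case, if the root cluster is no longer small, seal it.  The new root
cluster is the resulting single tree, and the level of the list rises by one.
Its sides and their jobs are kept.

\subsection{\texorpdfstring{$\Search$}{Search}}

View an $r$-list $(L,\rho,R)$ as the alternating sequence
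\begin{equation}
  Z=(\varnothing,\varnothing,L)\ \rho\ (R,\varnothing,\varnothing)
  \label{eq:view}
\end{equation}
of level $r$.  Descend in its store to the object in which $\varphi$ becomes
true, keeping the length and product of everything before that object.  Open
the object and repeat, until level zero is reached.

\subsection{\texorpdfstring{$\Extract$ and $\SplitOp$}{Extract and Split}}

Let $I$ be the nonempty interval of positions to be extracted.  A tree is
\emph{inside} if all its elements belong to $I$.  Start with $Z$ as in
\eqref{eq:view}.

\paragraph{Finding the root row.}
While $Z$ has no inside tree, keep only its objects from the one containing the
first position of $I$ to the one containing the last, and open them.  When an
inside tree appears, at level $r'$, let $\rho'$ be the row extending from the
first inside tree of $Z$ to the last.

\paragraph{Collecting the chains.}
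If $I$ extends to the right of $\rho'$, let $Y$ consist of the gap after $\rho'$
and the next tree, if there is one.  For $i=r'-1,\ldots,0$, open $Y$ into an
alternating sequence $G_0T_1G_1\cdots$ of level $i$.  Let $T_1,\ldots,T_a$ be
its inside trees.  If $a\ge1$, emit the entry $(G_0,\,T_1G_1\cdots T_a)$.
Replace $Y$ by $G_a$, followed by $T_{a+1}$ if that tree exists.  Collect a left
chain symmetrically.

\paragraph{Normalizing.}
To \emph{divide} an $i$-row with at least $k_i$ trees, cut off $K_i-k_i$ trees
at a time while more than $K_i$ remain, and then seal all pieces, including the
last.  The gaps between the pieces are retained, so the result is an
$(i+1)$-row.

Process the right chain for $i=0,\ldots,r'-1$.  If the level-$i$ entry
$(G,\rho)$ has a row that is not small, remove the entry and divide $\rho$ into
$\rho^+$.  Append $G\rho^+$ to the row of level $i+1$, which is $\rho'$ when
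$i+1=r'$.  If there is no such row, create the entry $(G,\rho^+)$.  Process the
left chain in the same way.  Then divide $\rho'$ if it is not small.  Copy the
resulting root row, object by object, into a new cluster.  Return it with the
two chains, empty queues and no jobs.

A split consists of two extractions.  An insertion or deletion consists of two
extractions and at most two joins.  If the position is specified by a key, a
search comes first.

\section{Correctness}

\begin{lemma}[Join preserves the invariant]
\label{lem:join}
$\JoinOp(X,Y)$ represents $X$ followed by $Y$ and satisfies
Invariant~\ref{inv:main}.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) bound the load of the entire queue by
\[
  \Lambda_{r-1}+2b_r-1=\Lambda_r-b_r-1,
\]
which is what an $r$-list requires.  Both conditions remain true when $r$
increases.

For equal levels, the new triple $(R_X,\varnothing,L_Y)$ is an $r$-gap and the
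outer sides are unchanged.  For different levels, the new guest has level below
$r$.  A job starts on an $r_0$-side, whose load is below
$\Lambda_{r_0-1}+3b_{r_0}$.  Lemma~\ref{lem:settle} therefore applies, and the
job needs $O(b_{r_0})$ steps.  It finishes with at most $b_{r_0}\le b_r$ fresh
guests, which proves (ii).

While the job runs, its side changes only by gaining fresh guests.  Installing
the result thus preserves the sequence.  The new AVL part has load below
$\Lambda_{r_0-1}\le\Lambda_{r-1}$, which proves (i).  Condition (iii) holds by
construction.  The returned chain is $r_0$-regular, and its row of level $r_0$,
if any, is a small cluster.  If $r_0<r$, this is a regular chain with levels
below $r$.  If $r_0=r$, the same holds after the row has moved to the root.

In both branches the root row is a concatenation of at most two small clusters
and a gap.  It is a cluster with fewer than $2k_r\le K_r$ trees, so it is either
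small or can be sealed.
\end{proof}

\begin{lemma}[Search and extraction are correct]
\label{lem:extract}
$\Search$ returns the specified element.  $\Extract$ returns the specified
sublist, which satisfies Invariant~\ref{inv:main}.  Every alternating sequence
of level $i$ that they form has at most $5K_i+12$ trees.
\end{lemma}

\begin{proof}
Opening preserves the represented sequence, so the object selected by a search
always contains the answer.  At level zero that object is an element, because
$0$-gaps are empty.

In the first phase of an extraction, any tree strictly between the two end
objects would be inside.  So at most two trees and one gap are opened, giving at
most $5K_i$ trees of level $i$.  The phase ends at level zero at the latest.

In the second phase, the part of $I$ not yet collected on the right is a prefix
of $Y$, and the tree of $Y$, if present, is not inside.  After opening, the
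inside trees therefore form a prefix of the trees.  The opened sequence ends
either with a gap or with a tree whose last element is outside $I$.  Hence $G_a$
exists, and the assertion holds for the new $Y$.  At level zero, $Y$ is an empty
gap and possibly an element outside $I$, so all of $I$ has been collected.  Each
emitted row of level $i$ has at most $4K_i$ trees.

Every piece of a divided $i$-row has between $k_i$ and $K_i$ trees.  Since
$5k_i+12\le K_i$, a row with at most $5K_i+12$ trees gives at most six pieces.
Inductively, each chain row receives at most six trees and $\rho'$ receives at
most twelve.  This proves the size bound.  If $\rho'$ is divided, the result has
at most six trees and is small.  All remaining chain rows are small too, so the
chains are regular.  The conditions on queues and jobs hold because there are no
guests or jobs in the two outer sides.
\end{proof}

\section{Worst-Case Bounds}

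\begin{lemma}[Level certificate]
\label{lem:level}
An $r$-list of length $n$ satisfies $\Lambda_r\le3\log n$.
\end{lemma}

\begin{proof}
The list contains an $r$-tree, and an $(i+1)$-tree contains at least $k_i$ trees
of level $i$.  Since $k_i\ge2(i+3)\ge2^{b_{i+1}}$, we have
\[
  n\ge\prod_{i<r}k_i\ge2^{\Lambda_r/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemmas~\ref{lem:join} and~\ref{lem:extract}.  A join
creates $O(1)$ records, performs $O(1)$ cluster concatenations, and advances at
most one settling job by $O(1)$ steps.  The choice of job speeds is not
circular: $\Settle$ concatenates clusters but never calls $\JoinOp$.

At each level $i$, a search or extraction opens $O(1)$ objects and performs
$O(1)$ store operations.  By Lemmas~\ref{lem:store} and~\ref{lem:open}, this
costs $O(b_i)$.  An extraction keeps its entries in linked lists and converts
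them to AVL trees at the end, in $O(r+1)$ time.  Copying the small root row costs
$O(k_{r+1}b_{r+1})=O(\Lambda_{r+1})$.  The total is
$O(\Lambda_{r+1})=O(\Lambda_r+1)$, which is $O(\log n)$ by
Lemma~\ref{lem:level}.

For the space bound, count shared parts once per occurrence.  Each tree of
positive level contains at least twenty trees of the level below, so there are
at most $2n$ trees.  Each tree lies in one row, and each gap can be charged to an
adjacent tree.  Every entry, guest and nonempty pile has a row of its own.  Thus
there are $O(n)$ objects of all kinds.  AVL trees, buffers and fragments have
size linear in their number of items.  So do clusters, because a cluster of $m$
objects results from $m-1$ constant-time concatenations.  The two settling jobs
refer only to parts of the list and to $O(b_r)$ further records.
\end{proof}

The join bound is optimal, and so are the bounds for searching and splitting by
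key in the comparison model.

The theorem also applies to compressed strings.  A \emph{composition system}
defines strings by acyclic rules $A\to a$, $A\to BC$ and $A\to B[p..q]$.  A
\emph{straight-line program} uses only the first two kinds.

\begin{corollary}
Suppose a composition system has $t$ substring rules and $g$ other rules, and
all its strings are nonempty and have length at most $N$.  A straight-line
program with $O(g+t\log N)$ rules that defines all these strings can be built
online, in $O(\log N)$ time per substring rule and $O(1)$ time per other rule.
\end{corollary}

\begin{proof}
Execute each rule as $\Make$, $\JoinOp$ or $\Extract$ over the monoid of strings.
Represent a nonempty monoid value by a variable of the output program, and
multiply two values by emitting a rule.  These operations never inspect monoid
values, and the number of emitted rules is bounded by their running time.  The
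cached product of each list defines the required string.
\end{proof}

The standard conversion through AVL grammars~\cite{Ryt03} gives
$O((g+t)\log N)$ rules.

\section{Discussion}

The level of a list is certified only by its trees.  Gaps may contain many
elements, but Lemma~\ref{lem:level} does not count them, just as absorbed trees
need no certificate of their own in~\cite{LH26}.  A seam can therefore stay
unrepaired until a search or split reaches it.

The growing base is what makes the repair affordable.  Cutting a chain or queue
of level $j$ costs $O(\log(j+2))$.  With a constant base there would be
$\Theta(\log n)$ levels, and the same analysis would give $O(\log n\log\log n)$
per split.  The base is also small enough that a split can copy one root row
completely.  This copy restores constant-time concatenation at the root and
prevents fragments from being nested inside other fragments of the same level.

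We have not optimized the constants.  Adding an element at either end takes
constant time, being a join, but removing one is treated as a general split.

\section{Conclusion}

Purely functional lists can have constant-time joins together with logarithmic
splits, searches and updates, all in the worst case and in terms of the current
length.  Delayed carries in a growing base give each level a repair budget, and
the load of a queue keeps the postponed work within that budget.

\begin{thebibliography}{BMT06}

\bibitem[BFS16]{BFS16}
G.~E. Blelloch, D.~Ferizovic, and Y.~Sun.
Just join for parallel ordered sets.
In \emph{Proc. SPAA}, 2016. arXiv:1602.02120.

\bibitem[BMT06]{BMT06}
G.~S. Brodal, C.~Makris, and K.~Tsichlas.
Purely functional worst case constant time catenable sorted lists.
In \emph{Proc. ESA}, LNCS 4168, pages 172--183, 2006.

\bibitem[CK77]{CK77}
M.~J. Clancy and D.~E. Knuth.
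A programming and problem-solving seminar.
Technical report, Stanford University, 1977.

\bibitem[CP26]{CP26}
A.~Chargu\'eraud and F.~Pottier.
A catenable, splittable, transient sequence data structure. 2026.

\bibitem[Gan21]{Gan21}
M.~Ganardi.
Compression by contracting straight-line programs.
In \emph{Proc. ESA}, 2021. arXiv:2107.00446.

\bibitem[GBT84]{GBT84}
H.~N. Gabow, J.~L. Bentley, and R.~E. Tarjan.
Scaling and related techniques for geometry problems.
In \emph{Proc. STOC}, pages 135--143, 1984.

\bibitem[GM59]{GM59}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
\emph{Bell System Technical Journal}, 38(4):933--967, 1959.

\bibitem[HM81]{HM81}
R.~Hood and R.~Melville.
Real-time queue operations in pure LISP.
\emph{Information Processing Letters}, 13(2):50--54, 1981.

\bibitem[HP06]{HP06}
R.~Hinze and R.~Paterson.
Finger trees: a simple general-purpose data structure.
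\emph{Journal of Functional Programming}, 16(2):197--217, 2006.

\bibitem[KAI26]{KAI26}
T.~Kaneda, H.~Arimura, and S.~Inenaga.
Fully persistent dynamic LCE via AVL trees and AVL grammars.
arXiv:2607.01580, 2026.

\bibitem[KT96]{KT96}
H.~Kaplan and R.~E. Tarjan.
Purely functional representations of catenable sorted lists.
In \emph{Proc. STOC}, pages 202--211, 1996.

\bibitem[KT99]{KT99}
H.~Kaplan and R.~E. Tarjan.
Purely functional, real-time deques with catenation.
\emph{Journal of the ACM}, 46(5):577--603, 1999.

\bibitem[LH26]{LH26}
H.~Li and Z.~Hong.
Union-find with constant-time deletions across the optimal worst-case tradeoff.
arXiv:2609.22892, 2026.

\bibitem[Ryt03]{Ryt03}
W.~Rytter.
Application of Lempel--Ziv factorization to the approximation of grammar-based
compression.
\emph{Theoretical Computer Science}, 302:211--222, 2003.

\end{thebibliography}

\end{document}
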